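\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of approximate transitivity]{A short proof that the group of finite permutations acts approximately transitively on $\{0,1\}^{\mathbb{N}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Giordano and Munteanu proved that the finite permutations of $\mathbb{N}$ act approximately transitively on $\{0,1\}^{\mathbb{N}}$ with a Bernoulli measure. We deduce their theorem from the weak law of large numbers, using the translates of a single cylinder set. A variant of the argument shows that the action and its associated flow are approximately transitive for every nonatomic product measure with nondegenerate factors.
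\end{abstract}
\maketitle

\section*{Introduction}

Approximate transitivity (AT) entered ergodic theory in 1985, when Connes and Woods \cite{CW1} showed that this property of the flow of weights singles out the Araki--Woods (ITPFI) factors among the approximately finite dimensional ones. Through Krieger's theorem \cite{K}, it also decides whether an ergodic nonsingular transformation is orbit equivalent to a product odometer. Four years later, Connes and Woods \cite{CW2} proved that Poisson boundaries of time dependent random walks on groups are AT. In 2017, Baker, Giordano and Munteanu \cite{BGM} established the property for the following basic action.

Write $X=\{0,1\}^{\mathbb{N}}$, where $\mathbb{N}=\{1,2,\ldots\}$. The group $S_\infty$ of finitely supported permutations of $\mathbb{N}$ acts on $X$ by
$$(\sigma y)_k=y_{\sigma^{-1}(k)},\qquad \sigma\in S_\infty,\ y\in X.$$
For $0<\lambda\leq 1$, the Bernoulli measure $\nu_\lambda$ makes the coordinates independent, each being equal to $1$ with probability $\lambda/(1+\lambda)$. It is $S_\infty$-invariant.

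\begin{definition*}\cite{CW1}
For a nonsingular action of a group $G$ on a Lebesgue space $(Y,\nu)$, let
$$\beta_g(f)=(f\circ g^{-1})\,\frac{d\nu\circ g^{-1}}{d\nu},\qquad g\in G,\ f\in L^1(Y,\nu),$$
and let $\|\cdot\|$ be the $L^1$ norm. The action is AT if, for all $f_1,\ldots,f_r\in L^1_+(Y,\nu)$ and $\varepsilon>0$, one can find $f\in L^1_+(Y,\nu)$, $g_1,\ldots,g_m\in G$ and $a_{i,k}\geq 0$ with
$$\Big\|f_i-\sum_{k=1}^m a_{i,k}\,\beta_{g_k}(f)\Big\|\leq\varepsilon,\qquad i=1,\ldots,r.$$
\end{definition*}

In Section 2 we give a short proof of the main result of \cite{BGM}.

\begin{theorem*}
The action of $S_\infty$ on $(X,\nu_\lambda)$ is AT for every $0<\lambda\leq 1$.
\end{theorem*}

The only earlier proof known to us is the original one. There $f$ is a combination of long cylinders with binomial weights, and it depends on $\varepsilon$. The error is controlled by the $\ell^1$ distance between a binomial distribution and its shifts, which is estimated by means of a Fourier integral and results from \cite{B}. Here, to approximate the cylinders of length $n$ to any accuracy, we take for $f$ the indicator function of \emph{one} cylinder of length $2n$. The only estimate is the variance of a sum of independent indicators.

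We keep from \cite{BGM} the reduction to cylinders and the device of pairing a word with its complement. Moving coordinates far away in order to gain independence is the classical idea behind the Hewitt--Savage zero--one law \cite{HS}. Ergodicity of permutation actions for non-identical factors was studied by Aldous and Pitman \cite{AP}, and with weak limit techniques by Berendschot and Vaes \cite{BV}.

Section 3 is not needed for the theorem above. It extends the result to all nonatomic product measures with nondegenerate factors, and to their associated flows. This covers the generalizations obtained in \cite{BGM} and answers the questions in Remarks 3.9 and 3.10 of that paper.

\section{Preliminaries}

Let $X^n=\{0,1\}^n$. For $x\in X^n$, put
$$C(x)=\{y\in X:(y_1,\ldots,y_n)=x\},\qquad \overline{x}=(1-x_1,\ldots,1-x_n).$$
The constant words of length $n$ are written $0_n$ and $1_n$. For $f\in L^1_+(X,\nu_\lambda)$, let $K(f)$ be the $L^1$ closure of the set of finite sums $\sum_k a_k\beta_{\sigma_k}(f)$, with $a_k\geq 0$ and $\sigma_k\in S_\infty$. This is a convex cone. The following reduction is standard.

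\begin{lemma}\label{red}
Suppose that for each $n$ there is $f\in L^1_+(X,\nu_\lambda)$ such that $\chi_{C(x)}\in K(f)$ for all $x\in X^n$. Then the action of $S_\infty$ on $(X,\nu_\lambda)$ is AT.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_r\in L^1_+(X,\nu_\lambda)$ and $\varepsilon>0$. For $n$ large, each $f_i$ is within $\varepsilon/2$ of its conditional expectation on the first $n$ coordinates. That expectation is a nonnegative combination of the $\chi_{C(x)}$, $x\in X^n$, so it lies in $K(f)$. Hence each $f_i$ is within $\varepsilon$ of a finite sum $\sum_k a_{i,k}\beta_{\sigma_k}(f)$ with $a_{i,k}\geq 0$. Since zero coefficients are allowed, one list of permutations serves for all $i$.
\end{proof}

\section{Main Result}

\begin{theorem}[{\cite[Theorem 2.1]{BGM}}]\label{main}
The action of $S_\infty$ on $(X,\nu_\lambda)$ is AT for every $0<\lambda\leq 1$.
\end{theorem}

By Lemma \ref{red}, it suffices to prove the following.

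\begin{lemma}\label{key}
Let $n\geq 1$ and $f=\chi_{C(0_n,1_n)}$. Then $\chi_{C(x)}\in K(f)$ for all $x\in X^n$.
\end{lemma}

\begin{proof}
Fix $x\in X^n$. The events
$$E_j=\{y\in X:(y_{jn+1},\ldots,y_{jn+n})=\overline{x}\},\qquad j\geq 1,$$
are independent and have the same probability $c>0$. The set $C(x)\cap E_j$ is defined by requiring $n$ specified coordinates to be $0$ and $n$ others to be $1$. It is therefore the image of $C(0_n,1_n)$ under some $\sigma_j\in S_\infty$. As $\nu_\lambda$ is invariant, $\beta_{\sigma_j}(f)=\chi_{C(x)}\chi_{E_j}$. Consequently,
\[
\Big\|\chi_{C(x)}-\frac{1}{mc}\sum_{j=1}^m\beta_{\sigma_j}(f)\Big\|
\leq\Big\|1-\frac{1}{mc}\sum_{j=1}^m\chi_{E_j}\Big\|_{L^2}
=\Big(\frac{1-c}{mc}\Big)^{1/2}\xrightarrow[m\to\infty]{}0.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Generalizations}

Now let $\nu=\otimes_{k\geq 1}\nu_k$, where $p_k=\nu_k(1)$ and $q_k=\nu_k(0)$ are positive. We assume that
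\begin{equation}\label{div}
\sum_{k\geq 1}p_kq_k=\infty,
\end{equation}
which means that $\nu$ is nonatomic. With $u_k=\log(p_k/q_k)$, we have
$$\log\frac{d\nu\circ\sigma}{d\nu}(y)=\sum_{k\geq 1}u_k\big((\sigma y)_k-y_k\big),\qquad\sigma\in S_\infty.$$
As in \cite{BGM}, we reach the associated flow through the skew product action of $S_\infty\times\mathbb{R}$ on $X\times\mathbb{R}$,
$$\widetilde{\gamma}_{\sigma,s}(y,t)=\Big(\sigma y,\ t+s-\log\frac{d\nu\circ\sigma}{d\nu}(y)\Big).$$
Here $\mathbb{R}$ carries the Lebesgue measure class. The associated flow is the action of $\mathbb{R}$ on the space of ergodic components of $S_\infty$ in $X\times\mathbb{R}$.

We identify $L^1$ functions with absolutely continuous finite measures. Then $\|\cdot\|$ is the total variation norm and $\beta_g$ is the push-forward by $g$. For probability measures $\mu,\mu'$ on $X\times\mathbb{R}$, write $\mu\xrightarrow{\varepsilon}\mu'$ if $\|P\mu-\mu'\|\leq\varepsilon$ for some finite convex combination $P$ of the operators $\beta_g$, $g\in S_\infty\times\mathbb{R}$. These $P$ form a semigroup of contractions, so
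\begin{equation}\label{chain}
\mu\xrightarrow{\varepsilon}\mu'\ \text{ and }\ \mu'\xrightarrow{\varepsilon'}\mu''\quad\text{imply}\quad\mu\xrightarrow{\varepsilon+\varepsilon'}\mu''.
\end{equation}
For a finite set $F\subset\mathbb{N}$ and $w\in\{0,1\}^F$, let $\nu^w$ be $\nu$ conditioned on $\{y:y|_F=w\}$. Let $\rho_s$ denote translation by $s$ of measures on $\mathbb{R}$.

In the next two lemmas we fix $\delta>0$ and an absolutely continuous probability measure $\eta$ on $\mathbb{R}$.

\begin{lemma}\label{J}
There is a set $J\subset\mathbb{N}$ such that $\sum_{k\in J}p_kq_k=\infty$ and, for all $j,k\in J$,
\begin{equation}\label{close}
|p_j-p_k|\leq\delta,\qquad \min(p_k,q_k)\,\|\rho_{u_j-u_k}\eta-\eta\|\leq\delta.
\end{equation}
\end{lemma}

\begin{proof}
Each of the sets $\{k:p_k\leq\delta/2\}$ and $\{k:q_k\leq\delta/2\}$ satisfies (\ref{close}), since the norm there is at most $2$. Outside these two sets, $u_k$ stays in a bounded interval. Translation is continuous in $L^1(\mathbb{R})$, and $p_k=(1+e^{-u_k})^{-1}$ is a Lipschitz function of $u_k$. So cutting that interval into sufficiently short pieces divides the remaining indices into finitely many sets satisfying (\ref{close}). Thus $\mathbb{N}$ is a finite union of such sets, and the series (\ref{div}) diverges on one of them.
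\end{proof}

The next lemma replaces the averaging of Section 2. It releases one prescribed coordinate by exchanging it with a randomly chosen free one.

\begin{lemma}\label{free}
Let $J$ be as in Lemma \ref{J}. Let $F\subset\mathbb{N}$ be finite, $w\in\{0,1\}^F$ and $j\in F\cap J$. If $w'$ is the restriction of $w$ to $F\setminus\{j\}$, then
$$\nu^w\otimes\eta\xrightarrow{4\delta}\nu^{w'}\otimes\eta.$$
\end{lemma}

\begin{proof}
Put $a=w_j$. For $k\in J\setminus F$, let $\tau$ be the transposition of $j$ and $k$, let $b$ be a symbol with $\nu_k(b)\geq 1/2$, and let $g_k=\big(\tau,(u_j-u_k)(b-a)\big)$. Whenever $y_j=a$,
$$\widetilde{\gamma}_{g_k}(y,t)=\big(\tau y,\ t+(u_j-u_k)(b-y_k)\big).$$
So $t$ is unchanged except on the set $\{y_k\neq b\}$. This set has $\nu^w$-measure $\min(p_k,q_k)$, and on it $t$ is shifted by $\pm(u_j-u_k)$, with a constant sign. By (\ref{close}),
$$\|\beta_{g_k}(\nu^w\otimes\eta)-(\tau_*\nu^w)\otimes\eta\|\leq\delta.$$
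Let $h_k=\chi_{\{y_k=a\}}/\nu_k(a)$. The product measures $\tau_*\nu^w$ and $h_k\nu^{w'}$ differ only in their $j$-th factors, which are $\nu_k$ and $\nu_j$. Their distance is therefore $2|p_j-p_k|\leq 2\delta$, and
\begin{equation}\label{swap}
\|\beta_{g_k}(\nu^w\otimes\eta)-(h_k\nu^{w'})\otimes\eta\|\leq 3\delta.
\end{equation}

Choose a finite set $I\subset J\setminus F$ with $W=\sum_{k\in I}p_kq_k\geq\delta^{-2}$, and put $c_k=p_kq_k/W$. Under $\nu^{w'}$ the $h_k$ are independent, with mean $1$ and variance at most $1/(p_kq_k)$. Hence
$$\int\Big|1-\sum_{k\in I}c_kh_k\Big|\,d\nu^{w'}\leq\Big(\sum_{k\in I}\frac{c_k^2}{p_kq_k}\Big)^{1/2}=W^{-1/2}\leq\delta.$$
Together with (\ref{swap}), this shows that $P=\sum_{k\in I}c_k\beta_{g_k}$ has the required property.
\end{proof}

\begin{theorem}\label{gen}
If $\nu$ satisfies {\rm (\ref{div})}, then the skew product $\widetilde{\gamma}$, the action of $S_\infty$ on $(X,\nu)$, and its associated flow are all AT.
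\end{theorem}

\begin{proof}
Let $\mu_1,\ldots,\mu_r\in L^1_+(X\times\mathbb{R})$ and $\varepsilon>0$. Take $n$ large, and let $\eta$ be the uniform distribution on $[0,2^{-n}]$. By density of step functions, each $\mu_i$ is then within $\varepsilon/2$ of a finite nonnegative combination $\mu_i'$ of the measures
$$\nu^x\otimes\rho_s\eta,\qquad x\in X^n,\ s\in 2^{-n}\mathbb{Z}.$$
Choose $\delta>0$ with $4n\delta\|\mu_i'\|\leq\varepsilon/2$ for all $i$, and let $J$ be given by Lemma \ref{J}. Pick a set $D\subset J\setminus\{1,\ldots,n\}$ with $n$ elements, and let $F=\{1,\ldots,n\}\cup D$. Listing $F$ in increasing order, we write elements of $\{0,1\}^F$ as pairs of words of length $n$. Set
$$\mu=\nu^{(0_n,1_n)}\otimes\eta.$$

For $x\in X^n$, some permutation $\sigma$ of $F$ carries $(0_n,1_n)$ to $(x,\overline{x})$. Its Radon--Nikodym derivative depends only on the coordinates in $F$, so $\beta_{(\sigma,t)}\mu=\nu^{(x,\overline{x})}\otimes\eta$ for a suitable $t\in\mathbb{R}$. Apply Lemma \ref{free} to the $n$ coordinates in $D$, one after another, and then translate by $s$. By (\ref{chain}),
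$$\mu\xrightarrow{4n\delta}\nu^x\otimes\rho_s\eta\qquad\text{for all }x\in X^n,\ s\in\mathbb{R}.$$
The coefficients of $\mu_i'$ add up to $\|\mu_i'\|$. Hence $\mu_i'$ is within $\varepsilon/2$, and $\mu_i$ within $\varepsilon$, of a finite nonnegative combination of the $\beta_g\mu$. Thus $\widetilde{\gamma}$ is AT.

The action on $X$ and the associated flow are factors of $\widetilde{\gamma}$, on which $\mathbb{R}$ and $S_\infty$, respectively, act trivially. Pushing measures forward to a factor is an equivariant contraction which maps $L^1_+$ onto $L^1_+$. So both are AT (compare \cite[Remark 2.4]{CW1}).
\end{proof}

\begin{remark}
Condition (\ref{div}) is also necessary for the action on $(X,\nu)$ to be AT. Suppose that it fails, and choose $z_k$ with $\nu_k(z_k)\geq 1/2$. By the Borel--Cantelli lemma, $\sum_k(y_k-z_k)$ is almost surely a finite sum. It defines a nonconstant invariant function, so there is an invariant set $A$ with $0<\nu(A)<1$. For any $f\in L^1_+$, all nonzero nonnegative combinations of the $\beta_\sigma(f)$ have the same proportion of their mass in $A$. They cannot approximate both $\chi_A$ and $\chi_{X\setminus A}$ when $\varepsilon$ is small.
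\end{remark}

\begin{remark}
Berendschot and Vaes \cite{BV} determine the type of permutation actions by reducing the associated flow to the tail boundary of a random walk on $\mathbb{R}$. Wherever the flow is identified with such a boundary, its approximate transitivity also follows from \cite{CW2}.
\end{remark}

\section{Examples}

\begin{example}
Let $p_k/q_k=1/k$. Then $p_kq_k=k/(k+1)^2$, so the action of $S_\infty$ is AT by Theorem \ref{gen}. This case was left open in \cite[Remark 3.10]{BGM}.
\end{example}

\begin{example}
Divide $\mathbb{N}$ into consecutive blocks of lengths $L_n$, and let $p_k/q_k=\lambda_n\in(0,1]$ on the $n$-th block. In \cite[Theorems 3.2 and 3.6]{BGM}, the action and its flow are shown to be AT when $\sup_n L_n\lambda_n=\infty$. Munteanu \cite{M} notes that this makes the fixed point algebra of the standard torus action an ITPFI factor, and leaves open what happens without a growth assumption on $L_n\lambda_n$. By Theorem \ref{gen}, the action and its flow are AT as soon as $\sum_n L_n\lambda_n=\infty$, for instance when $L_n=1/\lambda_n=2^{2^n}$.
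\end{example}

\end{document}
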